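# Breaking of analyticity in the Fermi sea of a bichromatic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of spin-polarized fermions in a bichromatic lattice is encoded in hull functions of the relative phase of the two lattices. Numerical return maps have suggested that these functions behave like the invariant circles of the Kolmogorov-Arnold-Moser (KAM) problem. We prove this and make it quantitative. For the Harper model with Diophantine frequency, at every coupling $\lambda$ and every filling $\nu$, the ground state is analytic in the phase in a strip of width exactly $\max\{L(E):N(E)=\nu\}-\ln\lambda$. Here $L$ is the Lyapunov exponent and $N$ the integrated density of states. The critical Fermi sea is continuous but not analytic unless the Fermi level lies in a gap. For an arbitrary analytic potential, and all fillings outside a set of Hausdorff dimension zero, the density is analytic if and only if the Fermi energy is subcritical. We also determine the jumps of the density in the Anderson insulator and the exact width at positive temperature.

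## I. Introduction

Cold atoms in two superimposed optical lattices realize the Harper, or Aubry-André, model and its localization transition [1,2]. The model shares its small divisors with the KAM problem. There an invariant circle is parametrized by an analytic hull function, and it breaks up when the strip of analyticity closes [3]. Single Harper eigenfunctions have been described in the same terms [4].

Li, Satija, Clark and Rey [5] proposed a many-body version of this picture, based on the return map $(\rho_j,\rho_{j+1})$ of the fermion density. From numerics and perturbation theory they concluded that the map is a smooth curve in the metal, a cantorus in the Anderson insulator, and smooth at any coupling in a band insulator. Later numerical work found the corresponding change in the charge distribution [6], also in models with a mobility edge [7].

The rigorous results known to us are one-sided. Benfatto, Gentile and Mastropietro constructed the correlation functions at weak coupling and gap fillings [8]. Jeon and Sakai proved that states below a gap give an analytic density, in a strip of unspecified width [9]. Their gapless results take the decay of the hull harmonics as a hypothesis. Jitomirskaya, Krüger and Liu found the exact decay rate of the eigenfunction correlator [10], which by duality bounds the strip of the metal from below.

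None of these results shows that analyticity is ever lost. The correlator of Ref. [10] is a sum of absolute values, whereas a ground-state expectation is a signed sum over the Fermi sea. Cancellations in that sum can be complete: a filled band of localized or critical states has an analytic density.

Here we control these cancellations, using no expansion in $\lambda$. A recursion in the energy and the maximum principle give the exact width for the Harper model at every filling. A comparison of neighboring fillings treats the density alone, for every analytic potential.

Section II defines the model and lists the single-particle results we use. Section III states the theorems, and Sec. IV derives the exact width. Section V treats the density, the momentum distribution and temperature. Section VI gives a summary, and two appendices contain the small-divisor estimates.

## II. The model: hull functions, duality and transfer matrices

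### A. The Harper equation and its generalization

In units of the hopping, whose sign is absorbed by $\psi_j\to(-1)^j\psi_j$, the Hamiltonian is

$$(H_\theta\psi)_j=\psi_{j+1}+\psi_{j-1}+v(\theta+j\omega)\psi_j,\qquad \omega=2\pi\sigma. \tag{1}$$

The potential $v$ is real, $2\pi$-periodic and holomorphic for $|\mathrm{Im}\,\theta|<s_0$. The Harper model has $v=2\lambda\cos\theta$, with $\lambda>0$ and $s_0=\infty$. Throughout, $\sigma$ is Diophantine: $\mathrm{dist}(n\sigma,\mathbb Z)\ge c|n|^{-\tau}$ for $n\ne0$ and some $c,\tau>0$. The golden mean is an example.

We write $\langle\cdot\rangle$ for the average over the phase and $\hat F(n)=\langle e^{-in\theta}F\rangle$. The spectrum $\Sigma$ does not depend on $\theta$. It is the support of the continuous measure $dN$ defined by $\int f\,dN=\langle f(H_\theta)_{00}\rangle$.

A filling $\nu\in(0,1)$ is a *gap filling* if $N(E)=\nu$ on a whole interval. We then put the Fermi energy $E_F$ in the interior of that interval. Otherwise $E_F$ is the unique solution of $N(E_F)=\nu$.

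A filling is *Diophantine* if $\mathrm{dist}(\nu-n\sigma,\mathbb Z)\ge c(1+|n|)^{-\tau}$ for all $n$ and some $c,\tau>0$. All rational fillings are Diophantine, and the non-Diophantine ones form a set of Hausdorff dimension zero. Gap fillings lie in $\mathbb Z+\sigma\mathbb Z$, so they are never Diophantine.

### B. Many-body observables

Let $P_\theta$ be the spectral projection of $H_\theta$ onto $E\le E_F$. The density hull and the bond hull are

$$\rho(\theta)=(P_\theta)_{00},\qquad b(\theta)=(P_\theta)_{0,-1}.$$

The density at site $j$ is $\rho(\theta+j\omega)$, so the return map is traced by $(\rho(\theta),\rho(\theta+\omega))$. The connected density correlation of neighboring sites is $-b^2$. By Wick's theorem, every local expectation value is a polynomial in the entries of $P_\theta$.

The *width* of a bounded periodic function is

$$W(F)=\liminf_{|n|\to\infty}\frac{-\ln\|\hat F(n)\|}{|n|}.$$

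Thus $W(F)\ge s>0$ exactly when $F$ agrees almost everywhere with a function holomorphic in $|\mathrm{Im}\,\theta|<s$. Sums and products preserve this property. Physically, $W(\rho)$ is the decay rate of the Bragg amplitudes of the density with their order.

### C. Self-duality

For the Harper model let $(\tilde H_x\psi)_j=\lambda(\psi_{j+1}+\psi_{j-1})+2\cos(x+j\omega)\psi_j$. This is $\lambda$ times the Harper operator at coupling $1/\lambda$. For bounded Borel $f$, Aubry duality [2] reads

$$\big\langle e^{-in\theta}f(H_\theta)_{0m}\big\rangle=\big\langle e^{-imx}f(\tilde H_x)_{0n}\big\rangle. \tag{2}$$

Indeed, both operators represent $U+U^{-1}+\lambda(V+V^{-1})$ with $UV=e^{i\omega}VU$. In both representations the averaged diagonal element extracts the coefficient of the identity. Together with the reflection $(j,x)\to(-j,-x)$, this gives (2) for polynomials, and hence for all $f$.

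### D. Transfer matrices

For a complex energy $z$ let

$$A_z(\theta)=\begin{pmatrix}z-v(\theta)&-1\\1&0\end{pmatrix}.$$

Let $L(z,t)$ be the Lyapunov exponent of its products on the line $\mathrm{Im}\,\theta=t$, and put $L(z)=L(z,0)$. The exponent is even in $t$ if $z$ is real or $v$ is even.

For $E\in\Sigma$, let $h(E)$ be the supremum of the $t\in[0,s_0)$ with $L(E,t)=0$, or zero if there are none. The energy is *subcritical* if $h(E)>0$. We use the following known results.

**(F1)** The function $t\mapsto L(z,t)$ is convex and piecewise affine, with integer slopes. Where it is positive, it is affine near $t$ if and only if $A_z$ is uniformly hyperbolic on that line. The stable and unstable directions are then holomorphic in $\theta$ and $z$. On the real line, uniform hyperbolicity is equivalent to $z\notin\Sigma$ [11].

**(F2)** The Thouless formula $L(z)=\int\ln|z-E|\,dN(E)$ holds, and $L$ is continuous. For the Harper model, $L=\max(0,\ln\lambda)$ on $\Sigma$ [11,12].

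**(F3)** If $E$ is subcritical and $\nu=N(E)$ is Diophantine, there is a Bloch wave [13–15]. This is a periodic vector $u$, analytic near the real axis, with

$$A_E(\theta)u(\theta)=e^{i\varphi}u(\theta+\omega),\qquad 2\varphi\in\pm2\pi\nu+\omega\mathbb Z+2\pi\mathbb Z,$$

and with $\det(u,\bar u)$ a nonzero constant.

**(F4)** For the Harper model with $\lambda<1$, the orthonormal eigenfunctions of $\tilde H_x$, which form a basis for almost every $x$, obey $\langle\sum_k|\psi^{(k)}_0\psi^{(k)}_n|\rangle=\lambda^{|n|+o(|n|)}$ [10].

**(F5)** For the Harper model with $\lambda\le1$, no $H_\theta$ has an eigenvalue [16,17].

For the Harper model, $L(z,t)-|t|\to\ln\lambda$ as $|t|\to\infty$. As in the appendix of Ref. [11], (F1) then gives

$$L(z,t)=\max\{L(z),\ \ln\lambda+|t|\}. \tag{3}$$

The corner of this function lies at

$$w(z)=L(z)-\ln\lambda .$$

On $\Sigma$ we have $w=h=\max(0,-\ln\lambda)$. Off $\Sigma$ the minimum principle makes $w$ strictly larger.

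## III. The localization transition as a breaking of analyticity

**Theorem 1 (exact width).** *In the Harper model, let $\lambda>0$ and $0<\nu<1$ be arbitrary, and put*

$$w_\nu=\max\{L(E):N(E)=\nu\}-\ln\lambda.$$

*Every local ground-state expectation value has width at least $w_\nu$, and*

$$\min\{W(\rho),W(b)\}=w_\nu .$$

*At a gap filling, $W(\rho)=w_\nu$.*

At a gapless filling the width is therefore $\ln(1/\lambda)$ for $\lambda<1$. It does not depend on $\nu$, it vanishes linearly at the transition, and it is zero for $\lambda\ge1$. At a gap filling it is positive for all $\lambda$.

The next theorem concerns the density alone. It covers potentials with mobility edges, such as the one studied in Ref. [7].

**Theorem 2 (the Fermi level decides).** *For every analytic $v$ there is a set $Z\subset(0,1)$ of Hausdorff dimension zero such that, for $\nu\notin Z$:*

1. *$\rho$ is analytic if and only if $E_F$ is subcritical;*
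2. *$\min\{W(\rho),s_0\}\le h(E_F)$.*

*In particular, for the Harper model, $W(\rho)=w_\nu$ for all $\nu\notin Z$.*

The critical and the localized Fermi seas both have width zero. They differ in continuity.

**Theorem 3 (circle and cantorus).** *In the Harper model:*

1. *If $\lambda\le1$ or $\nu$ is a gap filling, all hulls are continuous.*
2. *If $\lambda>1$ and $\nu$ is Diophantine, then for some phase $\theta_F$ the operator $H_{\theta_F}$ has a normalized eigenvector $\psi$ of energy $E_F$. The density jumps by $|\psi_j|^2$ at each of the points $\pm(\theta_F+j\omega)$ and is continuous elsewhere.*

Theorem 3 is a short consequence of (F3) and (F5). The main new content is the upper bounds on the width in Theorems 1 and 2.

## IV. The exact width

### A. The Green function

**Lemma 1.** *Suppose that $L(z,t)$ is positive and affine, with slope $-k$, on an open interval of $t$. On the corresponding strip there is a periodic holomorphic $B$, with $\det B=1$, such that*

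$$B(\theta+\omega)^{-1}A_z(\theta)B(\theta)=\mathrm{diag}(\mu,\mu^{-1}),\qquad \mu=e^{\kappa+ik\theta},\quad|\mu|=e^{L(z,\mathrm{Im}\,\theta)}.$$

*Proof.* Holomorphic line bundles over an annulus are trivial. So the invariant directions of (F1) have nonvanishing holomorphic sections, which we take as the columns of $B$ and scale to $\det B=1$. The expanding multiplier is $e^{ik'\theta+\xi(\theta)}$ with $\xi$ periodic, and averaging the logarithm of its modulus gives $k'=k$.

Since $\sigma$ is Diophantine, Fourier series solve $\xi(\theta)-\hat\xi(0)=\zeta(\theta+\omega)-\zeta(\theta)$ on the same open strip. Rescaling the columns by $e^{\pm\zeta}$ gives the claim. ∎

The construction can be made locally holomorphic in $z$. In the Harper model it applies, for $z\notin\Sigma$, on $|\mathrm{Im}\,\theta|<w(z)$ with $k=0$.

Let $\gamma_n(z)$ be the $n$th Fourier coefficient of $(H_\theta-z)^{-1}_{00}$.

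**Lemma 2.** *In the Harper model, $|(\tilde H_x-z)^{-1}_{0n}|\le Ce^{-|n|w(z)}$, locally uniformly in $z\notin\Sigma$. For $n\ge0$,*

$$\gamma_n(z)=e^{-n\kappa(z)}\,\Phi(z,n\omega),\qquad \mathrm{Re}\,\kappa=w. \tag{4}$$

*Here $\kappa$ and $\Phi$ are locally holomorphic in $z$, and $\Phi(z,\cdot)$ is periodic, analytic and not identically zero. Hence $\limsup_{n\to\infty}n^{-1}\ln|\gamma_n(z)|=-w(z)$.*

*Proof.* By (2) and the Thouless formula, the dual equation has Lyapunov exponent $w(z)$. Lemma 1 gives it a solution $e^{-j\kappa}p(x+j\omega)$, with $p$ analytic and nonzero. By reflection, $e^{j\kappa}p(-x-j\omega)$ is also a solution.

Their Wronskian $\mathcal W$ is invariant under $x\to x+\omega$, hence constant. It is nonzero because $z$ is not an eigenvalue. With the hopping included in $\mathcal W$, for $n\geq 0$,

$$(\tilde H_x-z)^{-1}_{0n}=\mathcal W^{-1}e^{-n\kappa}p(-x)\,p(x+n\omega).$$

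Negative $n$ follow by reflection. Averaging and using (2) gives (4), with

$$\Phi(z,t)=\mathcal W^{-1}\sum_k\hat p(k)^2e^{ikt}\not\equiv0 .$$

The last assertion follows because the points $n\omega$ are dense modulo $2\pi$. ∎

### B. Band insulators

Let $\nu$ be a gap filling. In the gap, $w$ is strictly concave and larger than at the edges, so it has a unique maximum $w(E_*)=w_\nu$. By the Thouless formula, $w(E_*+iy)$ increases strictly with $|y|$.

Take a large rectangle around the occupied spectrum, with its right side on $\mathrm{Re}\,z=E_*$. On it $w>w_\nu$ except at $E_*$, and

$$P_\theta=-\frac1{2\pi i}\oint(H_\theta-z)^{-1}dz. \tag{5}$$

By (2) and Lemma 2, every entry of $P_\theta$ has width at least $w_\nu$.

Since $\kappa'(z)=\int(z-E)^{-1}dN$, the point $E_*$ is a nondegenerate saddle. Put $c_*=\int(E_*-E)^{-2}dN$. Laplace's method, applied uniformly in the second argument of $\Phi$, gives

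$$\hat\rho(n)=-\frac{e^{-n\kappa(E_*)}}{\sqrt{2\pi c_*n}}\,\big[\Phi(E_*,n\omega)+o(1)\big],\qquad n\to\infty. \tag{6}$$

The bracket does not tend to zero, so $W(\rho)=w_\nu$. This proves Theorem 1 at gap fillings. The saddle is the counterpart of Kohn's branch point in a periodic crystal, where the factor $n^{-1/2}$ is also known [18].

### C. A recursion in the energy

For any $v$ and any bounded Borel $g$, put $r_g=g(H_\theta)_{00}$, $b_g=g(H_\theta)_{0,-1}$ and

$$M_g(\theta)=\begin{pmatrix}r_g(\theta)&b_g(\theta)\\b_g(\theta)&r_g(\theta-\omega)\end{pmatrix}.$$

Let $f(E)=(E-z)g(E)$. Then

$$r_f(\theta)=(v(\theta)-z)\,r_g(\theta)+b_g(\theta+\omega)+b_g(\theta), \tag{7}$$

and

$$M_g(\theta+\omega)-A_zM_g(\theta)A_z^T=S_f:=\begin{pmatrix}b_f(\theta+\omega)-b_f(\theta)+(z-v)r_f&r_f\\r_f&0\end{pmatrix}. \tag{8}$$

Equation (7) is the $00$ entry of $f(H)=(H-z)g(H)$.

To verify (8), let $e_j$ be the site vectors and $\xi=(z-v)e_0-e_{-1}$. The two terms on the left are the Gram matrices of $(e_1,e_0)$ and of $(\xi,e_0)$ for the symmetric bilinear form $g(H)$. Since $e_1-\xi=(H-z)e_0$, their upper left entries differ by $e_0^Tf(H)(e_1+\xi)$. Their off-diagonal entries differ by $r_f$.

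These identities are a form of the recursion that generates the Toda hierarchy [19]. We use them to divide by $E-z$.

**Lemma 3.** *In the Harper model, if $z\notin\Sigma$ and $g=f/(E-z)$, then*

$$W(M_g)\ge\min\{W(M_f),\,w(z)\}.$$

*Proof.* Take $B$ from Lemma 1, and put $Y=B^{-1}M_gB^{-T}$ and $D=\mathrm{diag}(e^\kappa,e^{-\kappa})$. Equation (8) becomes

$$Y(\theta+\omega)-DY(\theta)D=B(\theta+\omega)^{-1}S_f\,B(\theta+\omega)^{-T}. \tag{9}$$

The right side has at least the stated width. For $n\ne0$, the entries of $\hat Y(n)$ are obtained from its Fourier coefficients on dividing by $e^{in\omega}-e^{\pm2\kappa}$ or by $e^{in\omega}-1$. The first two divisors are bounded away from zero, and the last is at least $c|n|^{-\tau}$ in modulus. No width is lost. ∎

### D. Gapless fillings

Suppose that $\nu$ is not a gap filling, so that $w_\nu=w(E_F)=\max(0,-\ln\lambda)$. The lower bound in Theorem 1 is trivial for $\lambda\ge1$. For $\lambda<1$ it follows from (2) and (F4).

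For the upper bound, assume that both $W(\rho)$ and $W(b)$ exceed $w(E_F)$. By continuity, they exceed $w(z)$ throughout a disc $\mathcal D$ centered at $E_F$.

Let $f_-$ be the indicator of $E\le E_F$, and let $f_+=1-f_-$. Split the Green function into its occupied and empty parts:

$$\gamma_n=\gamma_n^-+\gamma_n^+,\qquad \gamma_n^\pm(z)=\hat r_{f_\pm/(E-z)}(n).$$

The function $\gamma_n^-$ is holomorphic in $\mathcal D_-=\mathcal D\setminus(-\infty,E_F]$, and $\gamma_n^+$ is holomorphic in $\mathcal D_+=\mathcal D\setminus[E_F,\infty)$. Each is bounded by the inverse distance to its cut. Since $M_{f_+}=1-M_{f_-}$, Lemma 3 applies to both and gives

$$\limsup_{n\to\infty}n^{-1}\ln|\gamma_n^\pm(z)|\le-w(z),\qquad z\in\mathcal D\setminus\mathbb R. \tag{10}$$

We now use Hartogs' observation that such decay rates are subharmonic. Let $U_\pm$ be the upper semicontinuous regularization on $\mathcal D_\pm$ of the left side of (10). By the Brelot-Cartan theorem [20], $U_\pm$ is subharmonic or identically $-\infty$, and it equals the limsup almost everywhere. Since $w$ is subharmonic, (10) and the sub-mean-value inequality give $U_\pm+w\le0$ everywhere on $\mathcal D_\pm$.

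If equality held at one point, the maximum principle would give $w=-U_\pm$ on the connected set $\mathcal D_\pm$. Then $w$ would be harmonic there. But $\Delta w=2\pi\,dN$, and $dN$ gives positive mass to every interval on either side of $E_F$, because $\nu$ is not a gap filling.

Hence (10) is strict for both signs. At a nonreal $z\in\mathcal D$, the sum $\gamma_n$ then decays at a rate larger than $w(z)$. This contradicts Lemma 2 and completes the proof of Theorem 1. ∎

## V. Fingerprints in the density and the momentum distribution

### A. The density alone

The argument above needs both $\rho$ and $b$. In a narrow energy window, however, Eq. (7) determines the bond hull from the density up to a small error. Appendix B uses this to prove the following statement for any analytic $v$. We write $\chi_I$ for the indicator of $I$.

**Proposition.** *Let $E_0$ be the Fermi energy of a Diophantine filling. Let $h(E_0)<s<s_0$, $0<c\le1$ and $C<\infty$. There is no sequence of intervals $I$ with an endpoint at $E_0$ and masses $0<\delta=\int_IdN\to0$ such that*

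$$|I|\le\delta^c,\qquad|\hat r_{\chi_I}(n)|\le Ce^{-s|n|}\ \text{ for all }n. \tag{11}$$

*Proof of Theorem 2.* We discard three sets of fillings.

The first is the set of non-Diophantine fillings.

For the second, let $Z_c$ consist of those $\nu$ for which $|E_F(\nu')-E_F(\nu)|>|\nu'-\nu|^c$ along some sequence $\nu'\to\nu$. Each such $\nu$ is the center of arbitrarily short intervals, of radius $d$, over which $E_F$ increases by more than $d^c$. Since $E_F$ is monotone, a disjoint family of these intervals has $\sum d^c\le\mathrm{diam}\,\Sigma$. The Vitali covering lemma gives $\dim Z_c\le c$. We discard $\bigcap_{0<c\le1}Z_c$, which has dimension zero.

For the third, take a rational $s\in(0,s_0)$ and an integer $C$. Let $\mathcal S_{s,C}$ be the set of Diophantine fillings with $|\hat\rho(n)|\le Ce^{-s|n|}$ for all $n$. We discard the isolated points of all these sets, which are countable in number.

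Let $Z$ be the union of the three sets. Suppose that $\nu\notin Z$ and $\min\{W(\rho),s_0\}>h(E_F)$. Then $\nu$ lies in some $\mathcal S_{s,C}$ with $s>h(E_F)$, and it is a limit of other points $\nu'$ of that set.

The interval $I$ between the two Fermi energies has mass $|\nu'-\nu|$. Up to sign, $r_{\chi_I}$ is the difference of the two densities. So (11) holds with constant $2C$ and some $c$, against the Proposition.

This proves part 2 and the "only if" of part 1. The "if" is proved in Appendix A. The statement for the Harper model follows from part 2 and the lower bound of Theorem 1. ∎

### B. Cantori

*Proof of Theorem 3.* Since $H_\theta$ is norm continuous, $P_\theta\xi\to P_{\theta_0}\xi$ as $\theta\to\theta_0$, provided the spectral measure of $\xi$ for $H_{\theta_0}$ has no atom at $E_F$. With (F5) this proves part 1.

For part 2, the dual equation is subcritical. By (F3) it has a solution $e^{ij\varphi}p(x+j\omega)$ at energy $E_F$. The coefficients $\psi_j=\hat p(j)$, which we normalize, form an eigenvector of $H_\varphi$. Put $\theta_F=\varphi$.

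Conversely, the Fourier series of an eigenvector of $H_\theta$ at energy $E_F$ is a square-integrable dual Bloch wave with multiplier $e^{i\theta}$. Expanding it in the basis $e^{ikx}u$, $e^{ikx}\bar u$ forces $\theta\in\pm\varphi+\omega\mathbb Z$ modulo $2\pi$. So $P_\theta$ is strongly continuous at all other phases.

Let $H'=\partial_\theta H$ at $\theta_F$. The slope

$$\epsilon=\psi^\dagger H'\psi=-2\lambda\sum_j|\psi_j|^2\sin(\varphi+j\omega)=-2\lambda\,\mathrm{Im}\big\langle e^{i\varphi}\,\overline{p(x)}\,p(x+\omega)\big\rangle$$

is a nonzero multiple of $\det(u,\bar u)$, so $\epsilon\ne0$.

The eigenvalue is simple, and $(H'-\epsilon)\psi$ is orthogonal to $\psi$. This vector therefore lies in the closure of the range of $H_{\theta_F}-E_F$. For any $\eta>0$ there is thus a vector $\xi$ with

$$\|(H_{\theta_F+t}-E_F-\epsilon t)(\psi+t\xi)\|\le\eta|t|+O(t^2).$$

The part of $\psi+t\xi$ on the side of $E_F$ opposite to $E_F+\epsilon t$ has norm at most $\eta/|\epsilon|+O(|t|)$. Since $\eta$ is arbitrary, $P_{\theta_F+t}\psi$ tends to $\psi$ from one side and to $0$ from the other.

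On the orthogonal complement of $\psi$ there is no atom at $E_F$. The two one-sided limits of $P_\theta$ therefore differ by exactly $\psi\psi^\dagger$. The claim follows from $\rho(\theta+j\omega)=(P_\theta)_{jj}$ and $\rho(-\theta)=\rho(\theta)$. ∎

No two consecutive $\psi_j$ vanish, so the return map is cut at a dense set of phases. This covers the fillings $1/4$ and $1/2$ of Ref. [5]. At $\lambda=1$, where that reference reports a disconnected curve, the return map of the infinite lattice is still connected.

### C. The fragmented Fermi sea

The phase-averaged momentum distribution $n(Q)$ has Fourier coefficients $\langle(P_\theta)_{0m}\rangle$. By (2), it is the density hull at coupling $1/\lambda$. The theorems therefore give:

- For $\lambda<1$ and Diophantine $\nu$, $n(Q)$ has steps on the two orbits $\pm(Q_F+\omega\mathbb Z)$. The step heights on each orbit add up to exactly one.
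- For $\lambda=1$, $n(Q)$ is continuous. Outside a zero-dimensional set of fillings it is not analytic.
- For $\lambda>1$, outside such a set, its width is exactly $\ln\lambda$. So the signed average $\langle(P_\theta)_{0m}\rangle$ has no faster exponential decay than a single eigenfunction.
- At a gap filling its width is the maximum of $L$ in the gap, for every $\lambda$.

### D. Positive temperature

In the Harper model, replace $P_\theta$ by $f(H_\theta)$, with $f(E)=(1+e^{(E-E_F)/T})^{-1}$. Then

$$W(M_f)=L(E_F+i\pi T)-\ln\lambda. \tag{12}$$

To prove this, put $z_0=E_F+i\pi T$. Subtract from $f$ its simple poles $E_F+i\pi T(2k+1)$ inside a large circle. By Cauchy's formula, (2) and Lemma 2, the remainder contributes a width larger than $w(z_0)$. So does every pole other than $z_0$ and $\bar z_0$, while these two contribute at least $w(z_0)$. Hence $W(M_f)\ge w(z_0)$.

The function $(E-\bar z_0)f$ keeps the pole at $z_0$ and loses the one at $\bar z_0$. By Lemma 2 its density has width exactly $w(z_0)$. By (7) this width is at least $W(M_f)$, which proves (12).

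## VI. Summary

1. **Exact width.** The Harper ground state has width $\max\{L(E):N(E)=\nu\}-\ln\lambda$ at every coupling and filling. The transition is a breaking of analyticity at every gapless filling.
2. **General potentials.** Outside a zero-dimensional set of fillings, the density is analytic exactly when the Fermi energy is subcritical, whatever the nature of the deeper states.
3. **Circles and cantori.** The critical return map is a continuous closed curve. In the localized phase, at Diophantine fillings, the jumps of the density are the site probabilities of the state at the Fermi level.
4. **Gaps and temperature.** Either one keeps the strip open at all couplings, by the amounts given in (6) and (12).

Two questions remain open. At a prescribed gapless filling with $\lambda\le1$, we have shown that at least one of $\rho$ and $b$ has width $w_\nu$, but not that $\rho$ does. We have also not determined the degree of smoothness of the critical hull.

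## Appendix A: Bloch waves at a subcritical Fermi level

Let $E_0$ be subcritical, with Diophantine filling. Take $u$ and $\varphi$ from (F3). Put $B=(u,\bar u)$, where $\bar u(\theta)=\overline{u(\bar\theta)}$, and $D=\mathrm{diag}(e^{i\varphi},e^{-i\varphi})$.

### 1. The Bloch wave extends to $|\mathrm{Im}\,\theta|<h(E_0)$

Define $(\mathcal TF)(\theta+\omega)=A_{E_0}(\theta)F(\theta)$. The functions $e^{ik\theta}u$ and $e^{ik\theta}\bar u$ are eigenfunctions of $\mathcal T$, with distinct eigenvalues $e^{i(\pm\varphi-k\omega)}$. Let $Q_R$ be the Lagrange polynomial of degree $4R+1$ that equals $1$ at $e^{i\varphi}$ and vanishes at the other eigenvalues with $|k|\le R$.

Each of the two families of nodes has discrepancy $O(R^{-a})$ for some $a>0$. The other nodes stay at distance at least $R^{-C}$ from $e^{i\varphi}$. Apply Koksma's inequality [21] to $\ln|1-e^{ix}|$, which has mean zero, cut off below at $-C\ln R$.

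On the unit circle, the numerator of $Q_R$ is then at most $e^{o(R)}$. Its denominator is at least $e^{-o(R)}$ in modulus. So the values of $Q_R$ on the circle, and hence its coefficients, are bounded by $e^{o(R)}$.

Choose a trigonometric polynomial $F=\alpha_1u+\alpha_2\bar u$ so close to $u$ that $\hat\alpha_1(0)\ne0$. The functions $\alpha_{1,2}$ are analytic. Therefore $F_R=Q_R(\mathcal T)F$ converges to $\hat\alpha_1(0)u$ exponentially fast on the real axis.

On any closed strip narrower than $h(E_0)$, the transfer matrices grow uniformly subexponentially, by unique ergodicity and the maximum principle. So $\|F_R\|\le e^{o(R)}$ there. The three-lines theorem, applied to $F_{R+1}-F_R$, gives geometric convergence on every smaller strip. Hence $u$, $B$ and $B^{-1}$ have width at least $h(E_0)$.

### 2. The density is analytic

For $z=E_0+iy$ we have $B(\theta+\omega)^{-1}A_zB(\theta)=D+yG(\theta)$. Direct calculation shows that the diagonal entries of $G$ are $\pm ie^{\pm i\varphi}|u_1|^2/\det B$ on the real axis. Since $\det B$ is imaginary, $\beta=i\langle|u_1|^2\rangle/\det B$ is real and nonzero.

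Conjugate by $1+yX(\theta)$. The two Diophantine conditions allow an analytic $X$ that reduces $G(\theta)+DX(\theta)-X(\theta+\omega)D$ to the mean of the diagonal of $G$. The transfer matrix becomes

$$\mathrm{diag}\big(e^{i\varphi}(1+\beta y),\ e^{-i\varphi}(1-\beta y)\big)+O(y^2),$$

uniformly on a fixed strip.

For small $\beta y>0$, this matrix maps the cone $|x_2|\le|x_1|/2$ strictly into itself. Its inverse does the same for $|x_1|\le|x_2|/2$. For $\beta y<0$ the cones exchange roles. The stable and unstable directions $d^s,d^u$ are therefore holomorphic on the strip and uniformly transverse as $y\to0$.

Consequently $(H_\theta-z)^{-1}_{00}=\pm d^s_1d^u_1/\det(d^s,d^u)$ extends to the strip with a bound independent of $y$. In particular, the spectral measure of $e_0$ has no atom at $E_0$, and the $00$ entry of (5) holds with the contour passing through $E_0$. On the rest of the contour, a Neumann series bounds the resolvent in a thin strip. Hence $\rho$ is analytic. ∎

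## Appendix B: The density of a narrow energy window

We prove the Proposition. Suppose that such intervals exist, and write $A=A_{E_0}$ and $h=h(E_0)$. Fix $s_1\in(h,s)$ and put

$$\eta=\frac{c(s_1-h)}{16},\qquad h'=\max(h-\eta,0),\qquad K=\Big\lceil\frac{4\ln(1/\delta)}{s_1-h}\Big\rceil .$$

Constants below do not depend on $I$, and $\tau$ is a common exponent for all small divisors.

**Step 1: an a priori bound.** For small $\delta$ and every Borel $g$ with $|g|\le\chi_I$, we claim that

$$\|\hat M_g(n)\|\le C\delta\quad\text{for all }n,\qquad\|\hat M_g(n)\|\le C\delta e^{-h'|n|}\quad\text{for }|n|\le2K. \tag{B1}$$

The first bound follows from $2|g(H)_{ij}|\le\chi_I(H)_{ii}+\chi_I(H)_{jj}$. If $h=0$ there is nothing more to prove.

If $h>0$, take $B$ and $D$ from Appendix A and fix $h''\in(h',h)$. Let $y(n)$ be the supremum over $g$ of $\delta^{-1}\|\hat Y_g(n)\|$, where $Y_g=B^{-1}M_gB^{-T}$. It is bounded by a constant $C_0$.

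Use (9) with $z=E_0$. There $|f|\le|I|\chi_I$, and all divisors with $n\ne0$ are bounded below by a multiple of $|n|^{-\tau}$. Thus

$$y(n)\le C|I|\,|n|^\tau\sum_me^{-h''|n-m|}\,y(m),\qquad n\ne0.$$

Let $\Lambda(n)=\exp[h'\max\{0,\min(|n|,4K-|n|)\}]$. This weight equals $1$ at $n=0$ and for $|n|\ge4K$, and it satisfies $\Lambda(n)\le\Lambda(m)e^{h'|n-m|}$. Therefore

$$\sup\Lambda y\le C_0+C|I|K^\tau\sup\Lambda y .$$

Since $|I|K^\tau\to0$, we get $\sup\Lambda y\le2C_0$. Multiplying back by $B$ and $B^T$ proves (B1).

**Step 2: an almost invariant analytic matrix.** Take $g=\chi_I/\delta$ and $f=(E-E_0)g$. Define $b^\sharp$ by

$$b^\sharp(\theta+\omega)+b^\sharp(\theta)=(E_0-v)\,r_g .$$

The divisors obey $|1+e^{in\omega}|^{-1}\le C(1+|n|)^\tau$, because $2|1+e^{in\omega}|\ge|1-e^{2in\omega}|$. Let $M^\sharp$ be $M_g$ with $b_g$ replaced by $b^\sharp$, and let

$$\mathcal E=M^\sharp(\theta+\omega)-AM^\sharp(\theta)A^T .$$

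By (11), $M^\sharp$ is holomorphic for $|\mathrm{Im}\,\theta|<s_1$, and

$$\|\hat{\mathcal E}(n)\|\le C\delta^{-1}e^{-s_1|n|}. \tag{B2}$$

By (7), the Fourier coefficients of $b_g-b^\sharp$ are $\hat r_f(m)/(1+e^{im\omega})$. By (B1), the coefficients of both $M_f$ and $M_g-M^\sharp$ are therefore at most $C|I|(1+|m|)^\tau$. They carry an extra factor $e^{-h'|m|}$ for $|m|\le2K$.

Equation (8) expresses $\mathcal E$ linearly through these two matrices, with coefficients whose harmonics are $O(e^{-s|k|})$. Convolving gives

$$\|\hat{\mathcal E}(n)\|\le C|I|K^\tau e^{-h'|n|},\qquad|n|\le K. \tag{B3}$$

The terms with $|m|>2K$ contribute $O(|I|K^\tau e^{-sK})$, which is absorbed in this bound. Using (B3) for $|n|\le K$ and (B2) beyond, we find on $|\mathrm{Im}\,\theta|\le h+\eta$ that

$$\|\mathcal E\|\le C|I|K^{\tau+1}e^{2\eta K}+C\delta^{-1}e^{-(s_1-h-\eta)K}\le CK^{\tau+1}\delta^{c/2}+C\delta\longrightarrow0 .$$

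**Step 3: an exactly invariant matrix.** For $t>h$ we have $L(E_0,t)>0$. By (F1), $L(E_0,t)$ is affine near some $t_0\in(h,h+\eta)$. Now take $B$ and $\mu$ from Lemma 1 around the line $\mathrm{Im}\,\theta=t_0$, and put $Y=B^{-1}M^\sharp B^{-T}$. Uniformly near that line,

$$Y_{11}(\theta+\omega)-\mu^2Y_{11}(\theta)\to0,\qquad Y_{22}(\theta+\omega)-\mu^{-2}Y_{22}(\theta)\to0,\qquad Y_{12}(\theta+\omega)-Y_{12}(\theta)\to0 .$$

On the line, $|\mu|$ is a constant larger than one, so $Y_{11}$ and $Y_{22}$ tend to zero uniformly. By the Diophantine condition, $Y_{12}$ differs from its mean by $o(1)$ there. Hence, on that line,

$$M^\sharp=k_I\,\Gamma+o(1),\qquad\Gamma=B\begin{pmatrix}0&1\\1&0\end{pmatrix}B^T,$$

with scalars $k_I$. Since $M^\sharp$ is real on the real axis, the conjugate relation holds on $\mathrm{Im}\,\theta=-t_0$.

Divide $M^\sharp$ by its supremum norm on $|\mathrm{Im}\,\theta|\le t_0$. This norm is at least $\langle r_g\rangle=1$. A subsequence converges uniformly on both boundary lines, and so on the whole strip by the maximum principle. The limit $M$ has norm one, is real on the real axis, and satisfies

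$$M(\theta+\omega)=AM(\theta)A^T .$$

On the upper line $M=k\Gamma$ with $k\ne0$. Hence $\det M=-k^2$ is a nonzero constant throughout the strip.

**Step 4: the contradiction.** Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Since $A^TJ=JA^{-1}$, we have $M(\theta+\omega)J=A\,M(\theta)J\,A^{-1}$. The matrix $MJ$ is traceless, with constant nonzero determinant. Its two eigenlines therefore form a holomorphic invariant splitting on $|\mathrm{Im}\,\theta|<t_0$.

Let $\mu$ now be the multiplier of a nonvanishing holomorphic section of one of them. Then $L(E_0,t)=\big|\langle\ln|\mu(\cdot+it)|\rangle\big|$. The average is affine in $t$, with slope equal to minus the winding number of $\mu$. This winding number does not depend on the section, and it is zero in both possible cases:

- If $\det M<0$, the line is real on the real axis. A real section of period $4\pi$ has a real, nonvanishing multiplier.
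- If $\det M>0$, the line is spanned on the real axis by $(m(\theta),1)^T$, with $m$ never real. The multiplier of this section is $m$ itself, which stays in one half-plane.

So $L(E_0,t)$ is constant for $|t|<t_0$. The constant is positive because $t_0>h$. By (F1) this means $E_0\notin\Sigma$, which is impossible at a gapless filling. ∎

## References

1. G. Roati *et al.*, Nature **453**, 895 (2008).
2. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
3. M. Peyrard and S. Aubry, J. Phys. C **16**, 1593 (1983).
4. S. Ostlund and R. Pandit, Phys. Rev. B **29**, 1394 (1984).
5. S. Li, I. I. Satija, C. W. Clark and A. M. Rey, arXiv:1003.4456.
6. S. Sakai, R. Arita and T. Ohtsuki, arXiv:2207.09698.
7. L. Xiang, J. Jeon and S. Sakai, arXiv:2606.17532.
8. G. Benfatto, G. Gentile and V. Mastropietro, J. Stat. Phys. **89**, 655 (1997).
9. J. Jeon and S. Sakai, arXiv:2609.10948.
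10. S. Jitomirskaya, H. Krüger and W. Liu, arXiv:1812.02860, Theorem 1.1.
11. A. Avila, Acta Math. **215**, 1 (2015); arXiv:0905.3902.
12. J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).
13. L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); S. Hadj Amor, *ibid.* **287**, 565 (2009). These give reducibility near constant cocycles.
14. A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010). This gives almost reducibility for the Harper model with $\lambda<1$.
15. A. Avila, arXiv:2307.11071. This gives almost reducibility at all subcritical energies.
16. F. Delyon, J. Phys. A **20**, L21 (1987).
17. S. Jitomirskaya, Adv. Math. **392**, 107997 (2021).
18. W. Kohn, Phys. Rev. **115**, 809 (1959); L. He and D. Vanderbilt, Phys. Rev. Lett. **86**, 5341 (2001).
19. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).
20. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge, 1995), Sec. 3.4.
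21. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.
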